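# Universality of intersections of ellipsoids and the failure of cohomological rigidity for moment-angle manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer the cohomological rigidity problem for moment-angle manifolds in the negative. Arbitrarily many of them can share one bigraded integral cohomology ring and have distinct homotopy types. The ring does not even determine the rational homotopy type. We also prove that every stable homotopy type of finite complexes is realized by an intersection of ellipsoids, as the boundary of a regular neighbourhood, up to connected sum with products of spheres. The examples are smoothings of intersections with generic singularities.

## 1. Introduction

A *configuration* is a finite family $A=(A_e)_{e\in E}$ of vectors in $\mathbb R^k$. It defines an intersection of coaxial ellipsoids and its complex version:
$$R(A)=\Big\{x\in\mathbb R^E:\sum A_ex_e^2=0,\ |x|=1\Big\},\qquad Z(A)=\Big\{z\in\mathbb C^E:\sum A_e|z_e|^2=0,\ |z|=1\Big\}.$$
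Thus $Z(A)$ is the real intersection obtained by taking every vector twice. The configuration is *weakly hyperbolic* if $0$ is not in the convex hull of $k$ or fewer of its vectors. Both spaces are then smooth and, if nonempty, lie over a simple polytope $P$ of dimension $|E|-k-1$. When $P$ has $|E|$ facets, $Z(A)$ is the *moment-angle manifold* $\mathcal Z_P$.

Artal, López de Medrano and Lozano [ALL] study intersections with generic singularities, and identify the smoothings of several three-dimensional ones. Behind such computations lie two general questions: which manifolds occur, and which invariants tell them apart? The standard form of the second is the following (see [BEMPP] and [FMW, Problem 2]).

**Cohomological rigidity problem.** *Are two moment-angle manifolds with isomorphic graded, or bigraded, integral cohomology rings homeomorphic, or even diffeomorphic?*

**Previous results.**

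- Wall [W2] and López de Medrano [L] described the case $k=2$.
- Gitler and López de Medrano [GL] proved that large families are connected sums of sphere products, as conjectured by Bosio and Meersseman [BM]. Recent extensions are in [MT, KP].
- Rigidity holds for Pogorelov polytopes and related flag spheres, by work of Fan, Ma and Wang [FMW]; see also [BEMPP]. Amelotte and Briggs [AB] noted that computations and the lack of counterexamples made a positive answer plausible.
- Arbitrary torsion [BM] and nontrivial Massey products [Ba, DS] occur. Choi [C] showed that bigraded Betti numbers do not determine the ring.
- Fu, Gong, Ivanov and Li [FGIL] recently disproved rigidity for toric and quasitoric manifolds. Their invariant is defined on $H^2$, which vanishes for moment-angle manifolds.

To my knowledge, the problem above has remained open.

**Theorem A.**

1. *There are arbitrarily large finite families of simple polytopes $P$, each with $\dim P+12$ facets, whose moment-angle manifolds have isomorphic bigraded integral cohomology rings and are pairwise not homotopy equivalent. One manifold in each family is diffeomorphic to a connected sum of products of two spheres.*
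2. *There are two moment-angle manifolds that are not homotopy equivalent, although an isomorphism of their bigraded integral cohomology rings commutes, modulo every prime, with all Steenrod operations.*
3. *There are two moment-angle manifolds with isomorphic bigraded integral cohomology rings and homotopy equivalent suspensions that are not rationally homotopy equivalent.*

*In each case the ring is that of a connected sum of products of two spheres.*

Parts 1 and 2 follow from a universality theorem. For a finite complex $Y$ and large $n$, let $M^n(Y)$ be the boundary of a smooth regular neighbourhood of $Y$ in $\mathbb R^{n+1}$.

**Theorem B.** *Let $r\ge2$ and $\ell\ge0$. Let $X$ be a finite connected complex of dimension at most $r$, with maps $\alpha_1,\dots,\alpha_\ell:S^{r-1}\to X$. For $T\subset[\ell]$, let $X_T$ be $X$ with $r$-cells attached along the $\alpha_i$, $i\in T$.*

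*There is a configuration $A$ in $\mathbb R^{2r+3}$ such that $R(A)$ has only generic singularities, with smoothings $A^T$ satisfying*
$$Z(A^T)\ \cong_{\rm diff}\ M^n(\Sigma^sX_T)\ \#\ G_{|T|}.$$
*Here $Z(A^T)$ is a moment-angle manifold, $n$ and $s$ are independent of $T$, and $G_{|T|}$ is a connected sum of products of two spheres that depends only on $|T|$. The same formula holds for $R(A^T)$, with other $n$, $s$ and $G_{|T|}$.*

Bosio and Meersseman [BM] embed any complex as a full subcomplex of a simplicial polytope. This gives no control over the other full subcomplexes, all of which contribute to $\mathcal Z_P$. Our main tool, Proposition 4, adds vectors until every unwanted full subcomplex has the homology of a point or a sphere.

The examples have large dimension. We do not settle rigidity for 3-polytopes, or whether homotopy equivalent moment-angle manifolds are diffeomorphic.

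## 2. Preliminaries

Assume $k\ge3$. Write $A_U=(A_e)_{e\in U}$ and
$$K=K(A)=\{\sigma\subset E:0\in\operatorname{conv}A_{E\setminus\sigma}\}.$$
Let $K_J$ be the full subcomplex on $J$. Call $J$ *essential* if $\tilde H_*(K_J;\mathbb Z)\neq0$. The void complex counts as acyclic. We use four known facts.

**(F1)** [BM; BP, Ch. 6] If $A$ is weakly hyperbolic and $0\in\operatorname{conv}A$, then $K$ is the $(|E|-k-2)$-sphere dual to $\partial P$. Hence $K_J$ and $K_{E\setminus J}$ are Alexander and Spanier–Whitehead dual. The manifold $R(A)$ is a transverse intersection. It is homeomorphic, preserving signs of coordinates, to the cubical complex
$$\mathcal R_K=\bigcup_{\sigma\in K}[-1,1]^\sigma\times\{\pm1\}^{E\setminus\sigma}.$$

**(F2)** [BP, §4.5] The ring $H^*(\mathcal Z_P)$ is the cohomology of the Koszul algebra $\mathcal K(K)=\Lambda[\xi_e]\otimes\mathbb Z[K]$, where $d\xi_e=x_e$. It is concentrated in squarefree multidegrees. The part $\mathcal K(K)_J$ has basis $x_\sigma\xi_{J\setminus\sigma}$, $\sigma\in K_J$, and is a shift of the augmented cochain complex of $K_J$. A class in $\tilde H^p(K_J)$ has degree $p+|J|+1$, and its bidegree records $(p,|J|)$. Rationally, $\mathcal K(K)$ is a model of $\mathcal Z_P$, because the Davis–Januszkiewicz space is formal [NR].

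**(F3)** [BBCG] For a complex $K$ with vertex set $E$, we have $\Sigma\mathcal R_K\simeq\bigvee_{J\ne\emptyset}\Sigma^2K_J$.

**(F4)** [W1] Consider compact, simply connected, stably parallelizable $m$-manifolds with simply connected boundary. If two of them are homotopy equivalent to the same finite $d$-complex and $m\ge\max(6,2d+2)$, then they are diffeomorphic.

For $\emptyset\ne J\subsetneq E$, define the half-open chamber
$$Q_J=\{y\in\mathbb R^k:\ y\cdot A_e\le0\ \ (e\in J),\quad y\cdot A_e>0\ \ (e\notin J)\}.$$
The next lemma uses the description of Alexander duals as nerves of half-spaces; compare [Ay].

**Lemma 1.** *For any configuration, the stable homotopy type of $\Sigma^{-|J|}K_J$ depends only on the set $Q_J$. If $Q_J=\emptyset$, then $K_J$ is acyclic. Moreover, $\tilde H_p(K_J)=0$ unless $|J|-k-2\le p\le|J|-2$.*

*Proof.* Put $C=\{y:y\cdot A_e>0\text{ for all }e\notin J\}$. If $C$ is empty, $K_J$ is a simplex. Otherwise, the combinatorial Alexander dual
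$$K_J^\vee=\{\tau\subset J:J\setminus\tau\notin K\}=\{\tau\subset J:0\notin\operatorname{conv}A_{\tau\cup(E\setminus J)}\}$$
is the nerve of the cover of $C\setminus Q_J$ by the convex sets $C\cap\{y\cdot A_e>0\}$, $e\in J$. So $\Sigma^{2-|J|}K_J$ is the Spanier–Whitehead dual of the mapping cone of $C\setminus Q_J\to C$.

By excision, this mapping cone is the same for every open set $C$ containing $Q_J$ as a closed subset. It is contractible if $Q_J=\emptyset$, and its cohomology lies in degrees $0,\dots,k$. ∎

In particular, repeating a vector only suspends the complexes $K_J$, apart from creating acyclic ones.

## 3. Nodes and smoothings

From now on, $E$ is partitioned into *clusters*. One cluster is called $W$, and $V=E\setminus W$. A subset of $E$ is *mixed* if it is not a union of clusters.

Call $A$ *nodal* if it positively spans $\mathbb R^k$ and has pairwise disjoint $k$-element subsets $S_1,\dots,S_\ell\subset E$, the *nodes*, satisfying:

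- **(N1)** The nodes are exactly the sets of at most $k$ vectors with $0$ in their convex hull.
- **(N2)** The hyperplane spanned by $S_i$ strictly separates $V\setminus S_i$ from $W\setminus S_i$.
- **(N3)** Every node meets both $V$ and $W$, and $|S_i\cap V|$ is independent of $i$. Every cluster has an element outside all nodes.

By (N1), each node is a *positive circuit*: it has a unique linear relation up to scale, and all its coefficients are positive. A point of $R(A)$ is singular exactly when its support does not span $\mathbb R^k$, which happens exactly when the support is a node. These are the generic singularities of [ALL].

A nodal configuration is *in general position* if every set of at most $k$ vectors, other than a node, is linearly independent. A new vector is *generic* if its coordinates are algebraically independent over those of all previous vectors.

For $T\subset[\ell]$, define the smoothing $A^T$ by moving one vector of each $S_i$ slightly off its hyperplane. Move it towards $W$ if $i\in T$, and towards $V$ otherwise. The moves are always chosen last, and as small as necessary. Put $K^T=K(A^T)$.

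**Lemma 2.** *The configuration $A^T$ is weakly hyperbolic, and $K^T$ is obtained from $K$ by deleting the intervals*
$$V\setminus S_i\subset\sigma\subset E\setminus S_i\quad(i\in T),\qquad W\setminus S_i\subset\sigma\subset E\setminus S_i\quad(i\notin T).$$
*The inclusion $K^T_J\subset K_J$ is a homology isomorphism unless $J\setminus S_i=V\setminus S_i$ for some $i\in T$, or $J\setminus S_i=W\setminus S_i$ for some $i\notin T$.*

*Proof.* A small move can affect the condition $0\in\operatorname{conv}A_U$ only if $0$ lies in the hull but not in its interior. By Carathéodory's theorem and (N1), such a $U$ contains a node $S_i$ and lies on one side of its hyperplane.

After the move, $S_i$ is a basis, and the old relation expresses the displacement as a positive combination of this basis. So $0$ stays in the hull of $U$ exactly when $U$ has a vector on the side opposite to the displacement. This proves the first sentence.

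A member of the $i$-th interval misses $S_i$ and meets every other node. Members of different intervals are therefore incomparable, and $C_*(K_J,K_J^T)$ is a direct sum of chain complexes of Boolean intervals. Such a complex is acyclic unless the interval has exactly one element. ∎

## 4. Slicing

We first compute $K_J$ when $J$ separates two vectors on a generic line.

Let $B$ be a configuration on $F\sqcup\{j,h\}$. Suppose that $B_j\ne B_h$ lie on the line through vectors $a$ and $g$, where $g$ is generic over $a$ and $B_F$. Suppose also that in $B_F\cup\{a\}$ all sets of at most $k$ vectors are independent, except for some pairwise disjoint positive circuits of size $k$.

A *crossing* is a pair $(z,R)$ with
$$z\in[B_h,B_j],\qquad R\subset F,\quad |R|=k-1,\qquad -z\in\operatorname{cone}B_R.$$
Fix $J$ with $j\in J$ and $h\notin J$. If $z\ne B_h$, let $y$ be the unit normal to $B_R$ with $y\cdot B_h>0$, and put $F_+=\{e\in F:y\cdot B_e>0\}$. Call the crossing *active* if $z\neq B_h$ and $F_+=F\setminus(J\cup R)$.

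**Lemma 3.** *Distinct crossings have distinct points $z$. If no crossing is active, $K(B)_J$ is acyclic. If exactly one crossing $(z,R)$ is active, $K(B)_J$ has the homology of $S^{|J\setminus R|-2}$.*

*Proof.* The line lies in no hyperplane spanned by vectors of $B_F$. A point $z\ne a$ of the line lies in no subspace $L$ of codimension at least two defined over the coordinates of $B_F$, since otherwise $g\in L+\mathbb Ra$.

Thus a crossing point $z\neq a$ determines $\operatorname{span}B_R$, and $-z$ lies in the relative interior of $\operatorname{cone}B_R$. This hyperplane contains either just $R$ or a positive circuit. In the second case, the cones on the $(k-1)$-subsets of the circuit have disjoint relative interiors. So $z$ determines $R$. If $z=a$, then $R\cup\{a\}$ is the unique circuit of size $k$ containing $a$, and the same conclusions hold.

Now factor out the star of $j$, which is acyclic. The remaining chain complex is generated by the faces $\sigma\subset J\setminus j$ for which $\sigma\cup j$ is not a face. For $U=F\setminus\sigma$, this condition says that
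$$0\notin\operatorname{conv}B_U,\qquad -B_h\notin\operatorname{cone}B_U,\qquad -[B_h,B_j]\text{ meets }\operatorname{cone}B_U.$$
Let $z$ be the first point, starting from $B_h$, with $-z\in\operatorname{cone}B_U$. Some defining inequality of the cone is tight at $-z$ and fails at $-B_h$. Carathéodory's theorem in that face gives a crossing $(z,R)$ with $R\subset U$, and the inequality is $y\ge0$. Since $U$ contains no positive circuit, we get
$$R\cup(F\setminus J)\ \subset\ U\ \subset\ R\cup F_+.$$
Conversely, every $U$ in this interval gives a generator with first point $z$.

Shrinking $\sigma$ can only move the first point towards $B_h$. The order of the crossings therefore filters the chain complex, with these Boolean intervals as quotients. An interval has exactly one element precisely when its crossing is active, and then $\sigma=J\setminus(R\cup j)$. ∎

Write $\triangle$ for symmetric difference.

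**Proposition 4.** *Let $A$ be nodal and in general position, with every cluster spanning $\mathbb R^k$. One can add finitely many vectors, each in the interior of the cone of the cluster it joins, to obtain a nodal configuration with the same nodes and the following properties.*

*(a) For every $T$ and every mixed $J$, the total reduced homology of $K_J^T$ is $0$ or $\mathbb Z$.*

*(b) This homology is independent of $T$, unless $J=V\triangle D$ or $J=W\triangle D$ with $\emptyset\ne D\subset S_i$ for some $i$.*

*(c) Let $\emptyset\ne D\subset S_i$.*

- *If $i\notin T$, then $K^T_{V\triangle D}$ is acyclic when $D\subset V$, and otherwise has the homology of $S^{|V\setminus S_i|-1}$.*
- *If $i\in T$, then $K^T_{W\triangle D}$ has the homology of $S^{|W\setminus S_i|-1}$ when $D\subset V$, and is otherwise acyclic.*

*Proof.* **Step 1: segments.** In each cluster, let $o$ be twice the sum of its vectors. For each $u$ in the cluster, choose a generic $g_u$ very close to $o-A_u$. It lies in the interior of the cluster's cone.

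Suppose that $y$ takes both a positive and a nonpositive value on the cluster. We claim that, for some $u$, exactly one of $y\cdot A_u$ and $y\cdot g_u$ is positive. Normalize so that $\max_u|y\cdot A_u|=1$ on the cluster. Such $y$ form a bounded set, so we may assume that $|y\cdot(g_u-o+A_u)|<\frac12$ for all of them.

- If $y\cdot o\ge\frac12$, take $u$ with $y\cdot A_u\le0$.
- If $y\cdot o\le-\frac12$, take $u$ with $y\cdot A_u>0$.
- Otherwise, take $u$ with $|y\cdot A_u|=1$.

In each case $u$ has the required property.

**Step 2: subdivision.** Order the original indices with $V$ before $W$, and subdivide the segments $[A_u,g_u]$ in this order at rational parameters. When treating $u$, consider the hyperplanes spanned by endpoints of other segments and subdivision points of earlier segments. They meet $[A_u,g_u]$ in finitely many points. Subdivide so that every closed subinterval contains at most one of these points. Add $g_u$ and the subdivision points to the cluster of $u$.

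Take at most $k$ vectors, with at most two on each segment, not all of them original. Two points on one segment span the same plane as $A_u$ and $g_u$. A single point other than $A_u$ is generic. So the span is that of at most $k-1$ original vectors together with generic ones, and the chosen vectors are independent.

A minimal set with $0$ in its hull never contains three collinear points, so (N1) persists. So do (N2) and (N3).

**Step 3: the complexes $K_J$.** Let $J$ be mixed. By Lemma 1 we may assume $Q_J\ne\emptyset$. Then membership in $J$ changes at most once along each segment. By Step 1 it changes on some segment. Let $[A_u,g_u]$ be the last such segment.

On every segment with no change, keep only the endpoints. On every other segment, keep only the two consecutive points at which the change occurs. The discarded inequalities follow from the retained ones, so $Q_J$ is unchanged.

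Apply Lemma 3 to the retained configuration, with $a=A_u$, $g=g_u$, and $j,h$ the retained points on $[A_u,g_u]$. Only endpoints survive on later segments. By Step 2 there is therefore at most one crossing. Lemmas 1 and 3 show that $\tilde H_*(K_J)$ is $0$ or $\mathbb Z$.

The same reduction applies to $J=V\triangle D$ and $J=W\triangle D$, where $\emptyset\ne D\subset S_i$. Here $u$ is the last element of $D$, all of $S_i$ is retained, and the unique crossing is $(A_u,S_i\setminus u)$. By (N2), it is active exactly when $u\in J$. In that case $K_J$ has the homology of $S^{|J\setminus S_i|-1}$. By our ordering, $u\in V$ exactly when $D\subset V$.

**Step 4: smoothing.** Lemma 2 now gives (b) and (c). It also gives (a), unless $J$ is one of the exceptions in that lemma. The complement of a mixed exception is not an exception, so Alexander duality gives (a) in that case too. ∎

**Corollary 5.** *In Proposition 4, the number of mixed sets $J$ of a given cardinality with $\tilde H_p(K_J^T)\ne0$ depends only on $p$ and $|T|$. This remains true after repeating vectors outside the nodes. It also remains true if we count only sets avoiding a fixed element outside the nodes.*

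*Proof.* By (c) and duality, the contributions of $V\triangle D$ and $W\triangle D$ depend only on $|D\cap V|$, on $|D\cap W|$, and on whether $i\in T$. Now use (N3), (b) and Lemma 1. ∎

## 5. Proof of Theorem B

The starting configuration is a Gale-dual version of the embedding in [BM], with nodes added.

**Lemma 6.** *Let $Y$ be a simplicial complex on $V$. Let $\tau_1,\dots,\tau_\ell$ be disjoint minimal nonfaces of equal size that do not cover $V$, and suppose that $Y$ has another minimal nonface. Put $Y_T=Y\cup\{\tau_i:i\in T\}$. Suppose that $k=|V|$, or that $2\dim Y_{[\ell]}+3\le k\le|V|$.*

*Then there is a nodal configuration in general position in $\mathbb R^k$, with two spanning clusters $V$ and $W$, such that $S_i\cap V=\tau_i$ and $(K_V^T)^\vee=Y_T$.*

*Proof.* Work in an affine hyperplane of $\mathbb R^k$ that misses $0$. Let the points $p_v$, $v\in V$, be the vertices of a $(k-1)$-dimensional simplex or cyclic polytope $\Pi$. Every face of $Y_{[\ell]}$ spans a proper face of $\Pi$. Choose points $p_w$, $w\in W$, of two kinds.

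- For each minimal nonface other than the $\tau_i$, take the vertices of a tiny $(k-1)$-simplex containing the barycentre of that nonface in its interior.
- For each $\tau_i$, take a supporting hyperplane exposing it. In that hyperplane take a tiny simplex $\rho_i$ with $k-|\tau_i|$ vertices, crossing $\tau_i$ transversely at their common barycentre.

Put $A_v=p_v$, $A_w=-p_w$ and $S_i=\tau_i\cup\rho_i$. Each $S_i$ is a positive circuit, and (N2) and (N3) hold. The vectors positively span $\mathbb R^k$ because the interior of a simplex of the first kind meets $\Pi$.

We have
$$K_V^\vee=\{\tau\subset V:\operatorname{conv}p_\tau\cap\operatorname{conv}p_W=\emptyset\}=Y.$$
Indeed, every nonface meets $\operatorname{conv}p_W$. A supporting functional vanishing exactly on a face of $Y$ is positive at the barycentres of all nonfaces, and hence on $p_W$.

Finally, fix the coefficients of the relation in each node, and use it to express one vector of that node in terms of the others. Perturb all remaining vectors generically. The properties above persist. Any $k-1$ vectors of a node can serve as its free parameters, so the result is in general position and satisfies (N1). By Lemma 2, smoothing deletes from $K_V$ exactly the faces $V\setminus\tau_i$ with $i\in T$. ∎

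**Construction.** Up to homotopy, triangulate $X_{[\ell]}$ finely and remove one open $r$-simplex $\tau_i$ from the interior of each attached cell. This gives a complex $Y$ with $Y_T\simeq X_T$. (If $X$ is a point, first replace it by an interval.) Apply Lemma 6 with $k=2r+3$.

Next choose generic points $b_1,\dots,b_{4k}$ in the interior of the cone over $\Pi$. Choose generic $b_t'$ in that interior, so close to $b_t$ that no linear hyperplane meets $k$ of the segments $[b_t,b'_t]$. Add $b_t$ to $V$ and $-b'_t$ to $W$, and call these $8k$ vectors *balancing*. The configuration remains nodal and in general position.

For any $y\neq0$, exactly one of $y\cdot b_t$ and $-y\cdot b_t'$ is positive, with at most $k-1$ exceptional values of $t$. By Lemma 1, in every smoothing of this or any larger configuration:

$$\text{every nonempty proper essential set contains between }3k\text{ and }5k\text{ balancing vectors.}\tag{1}$$

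Apply Proposition 4. Then take each balancing vector $\mu$ times. Also choose an original $e_0\in V$ outside the nodes and take it $q$ times. We will choose $\mu$ large, and then $q$ large. Call the result $A$.

None of the additions changes the chamber $Q_V$ of $A^T$. Lemmas 1 and 6, and duality in the sphere $K^T$, give a stable equivalence
$$\Sigma K^T_W\simeq\Sigma^sX_T,\qquad s=|W|-k+1.\tag{2}$$
Minimal nonfaces are essential, so by (1) they have at least $3k\mu$ elements. In particular, every index is a vertex of $K^T$, and $Z(A^T)$ is a moment-angle manifold.

**The diffeomorphism type.** We use the bounding manifold of [GL]. Let $A'$ be $A^T$ with one further copy $e'$ of $e_0$, and put
$$N=\{x\in R(A'):x_{e'}\ge0\}.$$
This manifold is stably parallelizable, and $\partial N=R(A^T)$. In the cubical model, increasing $x_{e'}$ to $1$ deformation retracts $N$ onto $\mathcal R_{K(A')_E}$. This cubical complex and $\mathcal R_{K^T}$ both contain the 2-skeleton of the cube. Hence $N$ and $\partial N$ are simply connected.

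If $J\subset E$ contains a copy of $e_0$, then $K(A')_J$ is acyclic by Lemma 1. Otherwise it equals $K^T_J$. By (F3), (2) and Proposition 4, $N$ is stably equivalent to
$$L=\Sigma^sX_T\vee S^{d_1}\vee\dots\vee S^{d_m}.$$
By Corollary 5, the list $(d_i)$ depends only on $|T|$. It does not depend on $q$.

Let $c$ be the number of vectors that are neither balancing nor copies of $e_0$. By (1) and Lemma 1, we may take the positive-dimensional cells of $L$ to have dimensions between $3k\mu-k-1$ and $5k\mu+c$. For large $\mu$, the dimension of $L$ is therefore less than twice the connectivity of $N$. By Freudenthal's theorem, the stable equivalence comes from a map $L\to N$. By Whitehead's theorem, this map is a homotopy equivalence.

For large $q$, the dimension $n=\dim\partial N$ exceeds $2\dim L+2$. By (F4), $N$ is the boundary connected sum of a regular neighbourhood of $\Sigma^sX_T$ with the manifolds $S^{d_i}\times D^{n+1-d_i}$. Taking boundaries proves the formula for $R(A^T)$.

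For $Z(A^T)$, take every vector of $A^T$ twice. By Lemma 1, this stably replaces $K_J^T$ by $\Sigma^{|J|}K^T_J$. The range of dimensions becomes $[6k\mu-k-1,\,10k\mu+2c]$, and the same proof applies. ∎

## 6. Proof of Theorem A, parts 1 and 2

**Lemma 7.** *Suppose that $H^*(\mathcal Z_P)$ is torsion-free and that $E$ has no partition into three nonempty essential sets. Then the bigraded ring is determined by the bigraded Betti numbers. It is the ring of a connected sum of products of two spheres.*

*Proof.* A nonzero product in nonempty multidegrees $I$ and $J$ requires $I\cap J=\emptyset$. If also $I\cup J\ne E$, then duality makes $I$, $J$ and $E\setminus(I\cup J)$ all essential, which is excluded. So the only nonzero products of positive-degree classes are the Poincaré pairings between complementary multidegrees.

Choose dual bases for these pairings. The ring then has a basis consisting of $1$, the top class, and mutually orthogonal pairs whose product is the top class. The Betti numbers determine the unordered pairs of bidegrees. Reversing a pair only requires a change of sign. ∎

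In Theorem B, statement (1) excludes a partition into three essential sets, since $3\cdot3k>8k$. Thus, **if $|T|=|T'|$ and $X_T$, $X_{T'}$ have isomorphic free homology, then $Z(A^T)$ and $Z(A^{T'})$ have isomorphic bigraded rings.** Moreover, $Z(A^T)$ is stably a wedge of spheres, one suspension of $X_T$, and one suspension of its dual.

**Part 1.** Let $X$ be a wedge of $m$ two-spheres. Take $r=4$, so that $k=11$, and take $\ell=2m$. For $i\le m$, let $\alpha_i$ be the Hopf map into the $i$-th sphere and let $\alpha_{m+i}$ be constant.

For each $0\le t\le m$, choose $T$ with $t$ Hopf maps and $m-t$ constant maps. Then $X_T$ is a wedge of $t$ copies of $\mathbb{CP}^2$ and $m-t$ copies of $S^2\vee S^4$. The $m+1$ manifolds $Z(A^T)$ have isomorphic bigraded rings. The total rank of $Sq^2$ is $2t$, so their homotopy types are distinct. For $t=0$, Theorem B gives a connected sum of products of two spheres.

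**Part 2.** Take $X=S^2$ and $r=5$. Let $\alpha_1=\eta\circ\Sigma\eta$, which is stably nontrivial, and let $\alpha_2$ be constant. Compare $T=\{1\}$ with $T=\{2\}$.

All Steenrod operations of positive degree vanish on a two-cell complex whose cells are three dimensions apart. They therefore vanish on both manifolds. The stable Hurewicz map is onto for the second manifold. It is not onto for the first, which has a suspension of $S^2\cup_{\eta^2}e^5$ as a stable retract. ∎

## 7. Proof of Theorem A, part 3

We now use four clusters. We must preserve a Massey product while removing all unwanted cup products.

Let $K$ be any complex on a clustered set, and let $e$ lie in a cluster with other elements. Call $e$ *neutral* if $K_{I\triangle\{e\}}$ is acyclic for every union of clusters $I$. If $K$ is a sphere, duality reduces this to the case $e\in I$.

**Lemma 8.** *Let $e$ be neutral, with link $L$. For every union of clusters $I$, the groups $\tilde H^*(K_I)$ and $\tilde H^*(L_{I\setminus e})$ are isomorphic, with a shift of one degree if $e\in I$. These isomorphisms preserve, up to sign, triple Massey products of classes from three distinct clusters whose pairwise unions are inessential.*

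*Proof.* For $e\notin J$ there is an exact sequence
$$0\to\mathcal K(L)_J\xrightarrow{\ x_e\ }\mathcal K(K)_{J\cup e}\to\mathcal K(K)_J\to0.$$
Its last map takes the coefficient of $\xi_e$. Its connecting map is, up to sign, the restriction $\rho$. By neutrality, multiplication by $x_e$ is the required quasi-isomorphism when $e\in I$, and $\rho$ is the required one when $e\notin I$.

For a Massey product, choose in $\mathcal K(K)$ the cocycles and primitives that do not involve the cluster of $e$, and restrict them to $L$. Choose the others in $\mathcal K(L)$, and multiply them by $x_e$. Since $w\cdot x_ew'=x_e\rho(w)w'$, this gives corresponding defining systems on the two sides. There is no indeterminacy in this multidegree. ∎

When a vector $e$ is added to a configuration, its link in the new $K^T$ is the old $K^T$. A vector added in the interior of its cluster's cone is neutral, because $Q_{I\setminus e}=\emptyset$ whenever $I$ contains that cluster.

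**Lemma 9.** *Let $A$ be nodal and in general position. One can successively add vectors, each neutral in every $K^T$, keeping the same nodes and general position, so that every cluster spans, every open linear half-space contains at least two vectors, and the following holds.*

$(*)$ *Let $E=J_1\sqcup\dots\sqcup J_p$, with $p=3$ or $4$. Suppose there are unit vectors $y_t$ with $y_t\cdot A_e\ge0$ on $J_t$ and $y_t\cdot A_e\le0$ off $J_t$. Then every $J_t$ is a union of clusters.*

*Proof.* **Step 1: thickening is neutral.** For each $u$, fix a finite set $\Omega_u$ of generic vectors. If $u$ is in a node, take $\Omega_u$ strictly on the side of the node's hyperplane that contains the rest of the cluster. For small rational $\delta>0$, add the vectors $A_u+\delta\omega$, $\omega\in\Omega_u$, one at a time to the cluster of $u$. The configuration stays nodal and in general position.

Consider the addition of $A_e=A_u+\delta\omega$. Let $J=I\setminus e$, where $I\ni e$ is a union of clusters. This $J$ is not an exception in Lemma 2. Apply Lemma 3 with $j=u$ and $h=e$.

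If $K_J$ is not acyclic, there is an active crossing $(z,R)$. Its normal $y$ is nonpositive on $J$ and satisfies $y\cdot\omega>0$. Suppose this happens along a sequence $\delta\to0$. Pass to a subsequence with $R$ fixed and $y$ convergent.

In the limit, $0$ lies in the hull of $A_u$ and at most $k-1$ other original vectors. These vectors form a node, and the limit of $y$ is normal to it. This normal is nonpositive on the cluster of $u$, so it is strictly negative on $\omega$. That contradicts $y\cdot\omega>0$ along the sequence. Hence every addition is neutral for small $\delta$.

**Step 2: rounding the cones.** Thicken once so that every cluster spans. By compactness, there is $\theta>0$ such that
$$|y+y'|\ge\theta\quad\text{for all unit }y,y'\text{ that are nonpositive on a common cluster.}\tag{3}$$

Thicken again, with each $\Omega_u\cup\{0\}$ very close in Hausdorff distance to a unit sphere through $0$. For $u$ in a node, take this sphere tangent to the node's hyperplane on the required side. Any unit functional minimized on $\Omega_u\cup\{0\}$ at $\omega$ is then close to the vector from $\omega$ to the centre.

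Two supporting functionals of a cone that have a common nonzero zero in it also vanish on a common generator. We can therefore arrange that
$$|y-y'|<\theta\quad\text{for all unit }y,y'\text{ supporting a cluster's cone at a common nonzero point.}\tag{4}$$

**Step 3: filling the cones.** Add a sequence of generic interior vectors whose directions become dense in all the cones. By compactness and positive spanning, every open linear half-space eventually contains two vectors.

Suppose $(*)$ fails at infinitely many stages. Pass to a subsequence with $p$ fixed, and let $y_1,\dots,y_p$ be limits of the unit vectors. On each cone, the closed half-spaces $y_t\ge0$ cover, and the open half-spaces $y_t>0$ are disjoint. Each open half-space meets the interior of some cone.

It follows that $y_s\neq y_t$ for $s\ne t$. Also $y_s\ne-y_t$, since otherwise there would be no room for a third open half-space.

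No hyperplane $y_t=0$ meets the interior of a cone. Otherwise, choose such an interior point lying on none of the other hyperplanes. To cover nearby points with $y_t<0$, some other $y_s$ must be positive there. This contradicts disjointness on the side $y_t>0$.

Each cone thus has a unique *owner* $t$, with $y_t\ge0$ on it and $y_s\le0$ on it for all $s\ne t$. Every index owns some cone.

At each failing stage, some vector belongs to a part $J_s$ other than the part $J_t$ of its cone's owner. Normalize these vectors and pass to a limit. We obtain a nonzero point of a cone at which both $y_t$ and $-y_s$ are supporting. By (4), $|y_t+y_s|<\theta$. But $y_t$ and $y_s$ are both nonpositive on a cone owned by a third index, contradicting (3). ∎

Property $(*)$ survives the addition of interior vectors, because a nonzero functional that is nonnegative on a cone is positive on its interior. By compactness, it also survives small perturbations.

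**The example.** We start with a six-vertex Massey product of the kind studied in [Ba, DS]. Let $\Gamma$ be the graph on $\{1,\dots,6\}$ whose nonedges are $\{i,i+1\}$ modulo $6$. It is a prism, with 3-cycles $135$ and $246$, and rungs $14$, $25$, $36$.

Use the clusters $\{1,2\}$, $\{3,4\}$, $\{5,6\}$. Each spans an $S^0$, and each union of two spans a path. In $\mathcal K(\Gamma)$,
$$(\xi_1x_2)(x_3\xi_4)=0,\qquad(x_3\xi_4)(x_5\xi_6)=d(\xi_3\xi_4x_5\xi_6).$$
The Massey product of the three generators is therefore $\pm[\xi_1x_2\xi_3\xi_4x_5\xi_6]$. This is the class in $H^1(\Gamma)$ dual to the edge $25$. By symmetry, every ordering of the generators gives the class of a rung, up to sign. A signed sum of the three rung classes is zero.

Put $\varepsilon_1=14$, $\varepsilon_2=25$, $\varepsilon_3=13$, $\varepsilon_4=24$. Let $T=\{1,2\}$ and $T'=\{3,4\}$. Deleting either pair of edges leaves a connected graph with $H^1=\mathbb Z^2$. Deleting the first pair kills all three rung classes. After deleting the second pair, the class of $25$ still evaluates nontrivially on the cycle $2,5,3,6$.

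Replace every vertex by four copies, obtaining a set $V$ of $24$ elements in three clusters. Define a complex $\tilde\Gamma$ on $V$ as follows: a set is a face if the vertices all of whose copies it contains form a face of $\Gamma$. Each successive copy is neutral, since the relevant subcomplexes are cones. Lemma 8 identifies $H^1(\Gamma)$ with $H^{19}(\tilde\Gamma)$, preserving the Massey products.

Under this identification, the class of an edge $\varepsilon$ becomes the class of a facet omitting one copy of each vertex outside $\varepsilon$. The choice of omitted copies affects only the sign. Indeed, two such facets that differ in one choice are the only facets containing their intersection.

Let $\tau_i$ consist of the $i$-th copies of the four vertices outside $\varepsilon_i$. These are disjoint minimal nonfaces of $Y=\tilde\Gamma^\vee$, and together they cover no cluster. Lemma 6, with $k=24$, gives a nodal configuration. We regard it as having four clusters: the three in $V$, and $W$.

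In the smoothing indexed by $T$, the full subcomplex on $V$ is $\tilde\Gamma$ with the facets $V\setminus\tau_i$, $i\in T$, deleted. The same holds for $T'$. These deletions do not affect subcomplexes on one or two clusters. By the exact sequence of the pair, the reduced cohomology on $V$ is concentrated in degree $19$. There it is $H^1(\Gamma)$ modulo the two chosen edge classes, which is $\mathbb Z^2$ in both cases. By naturality, the Massey products of the three clusters in $V$ all vanish for $T$, while one is rationally nonzero for $T'$.

Apply Lemma 9 and then Proposition 4. By Lemma 8, these conclusions persist, with the same degree shifts for $T$ and $T'$. Every open linear half-space contains two vectors, so $Z=Z(A^T)$ and $Z'=Z(A^{T'})$ are moment-angle manifolds.

**Their rings and suspensions agree.** By duality and Proposition 4, every full subcomplex has free reduced homology concentrated in one degree. By Corollary 5 and the computation on clusters, the bigraded Betti numbers agree. By (F3), the suspensions are homotopy equivalent to the same wedge of spheres.

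By Lemma 1 and $(*)$, a partition into three nonempty essential sets would consist of two clusters and a union of two clusters. Every such union is inessential, directly or by duality. Lemma 7 now gives the ring isomorphism.

**Their rational homotopy types differ.** In both manifolds, products of positive-degree classes vanish below the top degree. Triple Massey products of positive-degree classes that land below the top degree are therefore always defined and have no indeterminacy. They form a trilinear operation, which is a rational homotopy invariant. This operation is nonzero on $Z'$.

Suppose it is nonzero on $Z$. By trilinearity and Poincaré duality, there are multihomogeneous classes of positive degree with
$$\langle a_1,a_2,a_3\rangle\,a_4\ne0.$$
Their multidegrees partition $E$ into four nonempty essential sets. By $(*)$, these are the four clusters. The standard identity
$$\langle a_1,a_2,a_3\rangle\,a_4=\pm\,a_1\,\langle a_2,a_3,a_4\rangle$$
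lets us rotate the classes until $a_4$ has multidegree $W$. We then have a nonzero Massey product of the three clusters in $V$, a contradiction. Hence $Z$ and $Z'$ are not rationally homotopy equivalent. ∎
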